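# A short proof that stable commutator length is rational in amalgams of abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Susse proved that stable commutator length (scl) is piecewise rational linear and computable in free products of free abelian groups amalgamated over $\mathbb Z^k$. We give a short, elementary proof by expressing scl as the value of one explicit linear program. A single pigeonhole argument makes the program finite. The same argument shows that, in a fixed finitely generated group of this kind, scl is computable in polynomial time.

## 1. Introduction

Let $(A_i)_{i\in I}$ be abelian groups with a common subgroup $C$, and let $G=\ast_C A_i$ be their amalgamated free product.

**Theorem 1.** *On every finite-dimensional rational subspace of $B_1^H(G)$, scl is the maximum of finitely many rational linear forms.*

*Suppose that the $A_i$ are finitely generated and are given, with the inclusions of $C$, by integer matrices. Then an algorithm computes these forms from a basis of rational chains. In particular, it computes the scl of any rational chain.*

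For free abelian $A_i$ and $C=\mathbb Z^k$, this is Susse's main theorem, in both its two-factor and its many-factor form [Su, Theorems 3.4 and 3.5].

### Previous results

Calegari proved rationality for free groups [C2] and for free products of free abelian groups [C3]. Walker [W] gave a polynomial-time algorithm for free products of cyclic groups. Susse extended the method of [C3] to amalgams. Chen proved rationality for free products of groups with vanishing scl [Ch1], and then for a class of graphs of groups that includes our amalgams [Ch2].

The shortest earlier route I know has two steps. One shows that $G\to G/C$ preserves scl ([Su, §4.2], extending [C1, Proposition 4.30]). One then applies the theory of disc vectors, Klein functions and sails from [C3, Ch1] to the free product $G/C$.

### What is new

The statement of Theorem 1 is known. The contribution is a simpler proof, which starts from the surface description of scl and uses no earlier rationality or isometry theorem.

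| Issue | Earlier proofs | This proof |
|---|---|---|
| The subgroup $C$ | Winding numbers, gluing equations and covers, or a separate isometry theorem | Lift a homomorphism from a free group |
| Non-disc pieces, and terms lying in a factor | Dummy edges, homology constraints and approximating surfaces, or relative scl | One use of the universal property of $G$ (Lemma 3) |
| Negatively oriented boundary | Removed by a covering argument | Allowed |
| Finiteness | Klein functions and polyhedrality of sails, via Hilbert bases or a Dickson-type lemma | Pigeonhole principle (Lemma 7) |
| Effectiveness | Find the vertices of the sails | The same lemma gives an explicit bound |

The proof yields an explicit formula (Theorem 4) and the following consequence. As far as I know, it is new whenever some $A_i/C$ has rank at least $2$.

**Theorem 2.** *Fix $G$ with finitely many finitely generated factors, and fix generators of the factors. Then the scl of a rational chain is computable in polynomial time. Here group elements are written out as words in the generators, and coefficients are written in binary.*

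By comparison, Susse remarks that his algorithm is suspected to take doubly exponential time [Su, §4.1]. If exponents in words may be written in binary, there is no polynomial-time algorithm even for $F_2$, unless $\mathrm P=\mathrm{NP}$ [Br].

### Borrowed ideas

Cutting a surface along arcs and counting turns comes from [C2, C3, BCF]. Leaving holes in place of non-disc pieces appears in [CFL, Ch2], and [CFL] uses a linear program whose variables are circuits. Lemma 7 is modelled on Steinitz-type arguments in integer programming, such as [EW], although it needs only rounding.

## 2. Terms lying in the factors can be ignored

Let $\mathbb R[G]$ be the real vector space with basis $G$, and let $B_1(G)$ be the kernel of $\mathbb R[G]\to H_1(G;\mathbb R)$. For a compact oriented surface $S$, let $\chi^-(S)$ be its Euler characteristic after deleting disc and sphere components. We use only the following standard description of scl ([C1, §2.6], [C3, §2]).

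**(S1)** scl is a seminorm on $B_1(G)$. It vanishes on the chains $g^p-pg$ for $p\in\mathbb Z$, and on the chains $hgh^{-1}-g$. The space $B_1^H(G)$ is the quotient by their span.

**(S2)** If $c=g_1+\dots+g_r\in B_1(G)$, then
$$2\operatorname{scl}(c)=\inf \frac{-\chi^-(S)}{N}.$$
The infimum is over compact oriented surfaces $S\to K(G,1)$ that are *admissible* of some degree $N\ge1$. This means that each boundary circle is assigned to one term $g_s$ and represents a power of it, and that the exponents assigned to each term sum to $N$.

Let $\mathcal N\subset B_1(G)$ be the subspace on which scl vanishes. Let $E\subset\mathbb R[G]$ be the span of $\bigcup_i A_i$. Write $b\equiv c$ if $b-c\in\mathcal N+E$.

**Lemma 3.**

(a) *If $g\in G$ and $z\in C$, then $gz\equiv g$.*

(b) *If $b,c\in B_1(G)$ and $b\equiv c$, then $\operatorname{scl}(b)=\operatorname{scl}(c)$.*

*Proof.* If $g$ and $h$ commute, then $g^p+h^p+(gh)^{-p}$ bounds a pair of pants for every $p\geq 1$. Hence $\operatorname{scl}(g+h-gh)\le 1/(2p)$ for every $p$, and $g+h-gh\in\mathcal N$. Since $C$ is central, this proves (a).

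It also shows that the quotient map $\rho\colon\mathbb R[G]\to\mathbb R[G]/\mathcal N$ restricts to a group homomorphism on each $A_i$. These homomorphisms agree on $C$, so they extend to a homomorphism $\theta\colon G\to\mathbb R[G]/\mathcal N$. The linear extension of $\theta$ equals $\rho$ on $E$. It factors through $H_1(G;\mathbb R)$, so it vanishes on $B_1(G)$. Therefore $E\cap B_1(G)\subset\mathcal N$. In (b) we thus have $b-c\in\mathcal N$. ∎

## 3. The formula

### Words

Put $\bar G=G/C=\ast_i(A_i/C)$, and call the indices $i\in I$ *colours*. Write an element of $G$ as a product of elements of the factors, and repeatedly merge cyclic neighbours that lie in a common factor. This conjugates the element either into a factor or to a product
$$g_1\cdots g_\ell,\qquad \ell\ge2,\quad g_s\in A_{i_s}\setminus C,\quad i_s\ne i_{s+1}\ \text{ cyclically}.$$
Such a product has infinite order in $\bar G$, by the normal form for free products.

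Fix a colour $0\in I$. Between any two cyclically consecutive letters whose colours are both nonzero, insert the letter $1\in A_0$, with colour $0$. Call the result a *word*. Of any two cyclically consecutive letters in a word, exactly one has colour $0$. With two factors, nothing is inserted.

Fix words $w_1,\dots,w_m$ and elements $a_1,\dots,a_l\in\bigcup_iA_i$. Let $V\subset\mathbb R^{m+l}$ be the rational subspace of coefficient vectors for which
$$c=c_1w_1+\dots+c_mw_m+c'_1a_1+\dots+c'_la_l$$
lies in $B_1(G)$. We write $c$ for both the vector and the chain. Any finite set of rational chains in $B_1^H(G)$ is represented by rational vectors in some such $V$. So it suffices to study scl on $V$.

Let $w_{-j}$ be the formal inverse of $w_j$. Let $X$ be the set of letters of the $2m$ words $w_{\pm j}$, where different positions count as different letters. Let $x_j$ be the first letter of $w_j$, for $j=\pm1,\dots,\pm m$. A letter $x$ of colour $i$ has a *value* $h(x)\in A_i/C$. It also has a cyclic successor $x^+$ and a cyclic predecessor $x^-$ in its word.

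### Polygons

A *polygon* is a cyclic sequence $P=(y_1,\dots,y_\ell)$ of letters of one colour, with repetitions allowed. Its length is $|P|=\ell\ge1$, and its value is $h(P)=\sum_s h(y_s)$. Call $P$ *null* if $h(P)=0$, and put
$$\operatorname{cost}(P)=\begin{cases}|P|/2-1&\text{if $P$ is null,}\\ |P|/2&\text{otherwise.}\end{cases}$$
The *turns* of $P$ are the $\ell$ pairs $(y_s,y_{s+1})$, with indices modulo $\ell$. Let $v_P(x,y)$ be the number of turns of $P$ equal to $(x,y)$.

A *weighting* $t$ assigns real numbers $t_P\ge0$ to polygons, with only finitely many nonzero. Put $v_t=\sum t_Pv_P$ and $\operatorname{cost}(t)=\sum t_P\operatorname{cost}(P)$. Say that $t$ *fills* $c\in V$ if
$$v_t(x,y)=v_t(y^-,x^+)\qquad\text{for all }x,y\in X, \tag{1}$$
$$\sum_y v_t(x_j,y)-\sum_y v_t(x_{-j},y)=c_j\qquad\text{for }1\le j\le m. \tag{2}$$
The left side of (2) counts occurrences of $x_j$ minus occurrences of $x_{-j}$.

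Let $n=|X|$. Choose a finitely generated subgroup of $\bigoplus_i A_i/C$ containing all the values $h(x)$, and write it as $\mathbb Z^d\times F$ with $F$ finite. Let $M\ge1$ be an integer bounding the absolute values of the $\mathbb Z^d$-coordinates of all $h(x)$. Put
$$D=|F|\,(2n^3M+1)^d,\qquad R=n^3D.$$
Call a polygon *short* if its length is at most $R$. There are finitely many short polygons.

**Theorem 4.** *For every $c\in V$,*
$$2\operatorname{scl}(c)=\min\{\operatorname{cost}(t): t\text{ is supported on short polygons and fills }c\}.$$

*Example.* Let $G=\langle a,b\mid a^p=b^q\rangle$ with $2\le p\le q$, and let $w=aba^{-1}b^{-1}$. Give weight $1/p$ to the polygons $(a,\dots,a)$ and $(a^{-1},\dots,a^{-1})$ of length $p$, and weight $1$ to $(b,b^{-1})$. All three are null, and this weighting fills $w$ at cost $1-2/p$. So $\operatorname{scl}(w)\le\frac12-\frac1p$, which is the exact value [Su, Proposition 4.1].

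## 4. The proof

For each colour $i$, take a based $K(A_i/C,1)$ complex $Y_i$. Join the base point of $Y_0$ to the base point of every other $Y_i$ by an edge. The result $Y$ is a $K(\bar G,1)$. The midpoints of the new edges divide $Y$ into *regions*, one for each colour.

Represent a letter $x$ by a path $p_x$ in the region of its colour. The path starts at the midpoint between the regions of $x^-$ and $x$ and runs to the base point. It then follows a loop representing $h(x)$, and continues to the midpoint between the regions of $x$ and $x^+$.

For each word $w_j$, these paths concatenate to a loop $\gamma_j$ representing its image in $\bar G$. This loop crosses a midpoint exactly when it passes from one letter to the next. If the paths of the letters of a polygon $P$ concatenate to a loop, that loop represents $h(P)\in A_i/C\le\bar G$.

**Lemma 5 (gluing).** *If a rational weighting $t$ fills $c\in V$, then $2\operatorname{scl}(c)\le\operatorname{cost}(t)$.*

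*Proof.* After scaling $t$ and $c$, assume that $t$ is integral. For each $P$, take $t_P$ oriented discs with $2|P|$ sides, labelled alternately by the letters and the turns of $P$. If $P$ is not null, cut a hole in the interior of each of its discs.

The map $(x,y)\mapsto(y^-,x^+)$ is an involution. Its fixed points $(x,x^+)$ are not turns of any polygon, because $x$ and $x^+$ have different colours. By (1), we can therefore pair the sides labelled $(x,y)$ with the sides labelled $(y^-,x^+)$. Glue each pair, reversing orientation. This gives a compact oriented surface $S$ with
$$-\chi(S)=\tfrac12\sum_Pt_P|P|-\sum_{P\text{ null}}t_P=\operatorname{cost}(t).$$
Along $\partial S$, every side labelled $x$ is followed by a side labelled $x^+$.

Map each letter side $x$ to $Y$ by $p_x$. For a glued pair of turns, $x$ and $y$ have the same colour, and so do $y^-$ and $x^+$. Hence the four adjacent path ends lie at a single midpoint, and we map the glued side to that point. The map extends over each null disc, since its boundary loop is contractible. It extends over each holed disc by retraction to the outer boundary.

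Every boundary circle of $S$ is now either a hole, which represents an element of some $A_i/C$, or a positive power of some $\gamma_{\pm j}$. Each component of $S$ has a circle of the second kind, and that circle is essential in $Y$. So no component is closed or a disc, and $\chi^-(S)=\chi(S)$.

Each component has free fundamental group, so its homomorphism to $\bar G$ lifts to $G$. Let $b\in B_1(G)$ be the sum of the boundary elements of the lifted surface. Each term of $b$ is conjugate either to an element of some $A_i$, or to the corresponding power of $w_{\pm j}$ times an element of $C$. By (S1), Lemma 3(a) and (2), we have $b\equiv\sum_jc_jw_j\equiv c$. The lifted surface is admissible of degree $1$ for $b$. Lemma 3(b) and (S2) give
$$2\operatorname{scl}(c)=2\operatorname{scl}(b)\le-\chi(S)=\operatorname{cost}(t).\qquad∎$$

**Lemma 6 (cutting).** *If $c\in V$ is rational and $\lambda>2\operatorname{scl}(c)$, then some weighting of cost less than $\lambda$ fills $c$.*

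*Proof.* After scaling $c$ and $\lambda$, assume that $c$ is integral. Replace each term $-g$ by $g^{-1}$. By (S2), there is an admissible surface $S$ of degree $N$ with $-\chi^-(S)<N\lambda$. Map it to $Y$ using $G\to\bar G$.

After a homotopy, each boundary circle either lies in some $Y_i$ or traverses some $\gamma_{\pm j}$ a positive number of times. Here circles of exponent zero go into $Y_0$, and negative powers of a word are read as positive powers of its inverse. On $\partial S$, the number of occurrences of $x_j$ minus the number of occurrences of $x_{-j}$ is $Nc_j$.

Delete all disc and sphere components, so that $\chi(S)=\chi^-(S)$. This loses no letters, because the words have infinite order in $\bar G$.

Make the map transverse to the midpoints, keeping it fixed on $\partial S$. The preimage of the midpoints consists of disjoint circles and proper arcs. The arcs end exactly at the points of $\partial S$ between consecutive letters. Cut $S$ along the arcs only, and call the result $S'$.

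Each new boundary circle of $S'$ alternates between letters and sides of arcs. A side of an arc faces a single region, so the letters at its two ends have the same colour. Thus each new circle spells a polygon. Let $t_P$ be the number of circles that spell $P$.

If one side of an arc runs from the end of $x$ to the start of $y$, then the other side runs from the end of $y^-$ to the start of $x^+$. This gives (1). By the count of letters above, $t/N$ fills $c$.

There are $\frac12\sum t_P|P|$ arcs. Since $S$ has no disc or sphere components, any component of $S'$ with positive Euler characteristic is a disc bounded by a new circle. That circle is contractible in $Y$, so its polygon is null. Hence $\chi(S')\le\sum_{P\text{ null}}t_P$, and
$$\operatorname{cost}(t)\le\tfrac12\sum_P t_P|P|-\chi(S')=-\chi(S)<N\lambda.\qquad∎$$

**Lemma 7 (shortening).** *For every polygon $P$, there are short polygons $P_1,\dots,P_e$ with $\sum_s v_{P_s}=v_P$ and $\sum_s\operatorname{cost}(P_s)\le\operatorname{cost}(P)$.*

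*Proof.* The length and value of a polygon are additive functions of its vector $v_P$. So it suffices to write $v_P$ as a sum of vectors of short polygons, at least one of which is null if $P$ is null.

Regard $P$ as a closed walk in the complete directed graph, with loops, on the letters of its colour. Then $v_P$ is a *circulation*: a nonnegative integer function on edges, with inflow equal to outflow at each vertex. The support of a nonzero circulation contains a simple directed cycle. Subtracting the largest possible multiple of this cycle removes an edge from the support. Repeating gives
$$v_P=\sum_{r=1}^q m_rv_{Q_r},\qquad q\le n^2,\quad |Q_r|\le n,\quad m_r\in\mathbb Z_{\ge1}.$$
The $Q_r$ are short, so we are done if $P$ is not null.

Suppose that $P$ is null, so that $\sum m_rh(Q_r)=0$. Choose integers $k_r$ with
$$1\le k_r\le m_r,\qquad \sum_r k_rh(Q_r)=0, \tag{3}$$
and with $\sum k_r$ as small as possible. We claim that $k=\max_r k_r$ is at most $D$.

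Consider the $k$ elements
$$u_s=\sum_r\left\lfloor \frac{sk_r}{k}\right\rfloor h(Q_r)\ \in\ \mathbb Z^d\times F,\qquad s=0,\dots,k-1.$$
Without the rounding, their $\mathbb Z^d$-coordinates would vanish by (3). With it, these coordinates have absolute value at most $q\cdot nM\le n^3M$. So the $u_s$ take at most $D$ values.

If $k>D$, then $u_s=u_{s'}$ for some $s<s'<k$. Put
$$k'_r=k_r-\lfloor s'k_r/k\rfloor+\lfloor sk_r/k\rfloor .$$
Then $\sum k'_rh(Q_r)=0$. We have $k'_r\ge1$ because $s'<k$. We also have $k'_r\le k_r$, with strict inequality when $k_r=k$. This contradicts minimality and proves the claim.

Since every $k_r\ge1$, the circulation $\sum k_rv_{Q_r}$ has the same support as $v_P$, and this support is connected. By Euler's theorem, a circulation with connected support is traced by a single closed walk. So $\sum k_rv_{Q_r}=v_{P'}$ for a polygon $P'$. This polygon is null by (3), and $|P'|\le qnD\le R$. Take $P'$ together with $m_r-k_r$ copies of each $Q_r$. ∎

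We finish with two basic facts about linear inequalities [Sch]. Rational points are dense in any rational polyhedron. A coordinate projection of a rational polyhedral cone is again such a cone, and Fourier–Motzkin elimination computes its defining inequalities.

*Proof of Theorems 4 and 1.* Let $\Omega\subset V\times\mathbb R$ be the set of pairs $(c,\lambda)$ such that some weighting on short polygons fills $c$ at cost at most $\lambda$. The conditions on $(c,\lambda,t)$ are finitely many homogeneous rational linear equations and weak inequalities. So $\Omega$ is a rational polyhedral cone, and in particular it is closed. Also, scl is continuous on $V$, because it is a seminorm.

Each rational point of $\Omega$ comes from a rational $t$, so it satisfies $\lambda\ge2\operatorname{scl}(c)$ by Lemma 5. By density, every point of $\Omega$ satisfies this inequality.

Conversely, let $c$ be rational and $\lambda>2\operatorname{scl}(c)$. Take the weighting from Lemma 6 and apply Lemma 7 to each of its polygons. This preserves $v_t$, hence (1) and (2), and does not increase the cost. So $(c,\lambda)\in\Omega$. Taking closures, we conclude that
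$$\Omega=\{(c,\lambda):\lambda\ge2\operatorname{scl}(c)\}.$$
This is Theorem 4.

Solving the defining inequalities of $\Omega$ for $\lambda$ expresses scl as the maximum of finitely many rational linear forms. Inequalities not involving $\lambda$ can be discarded, since $\Omega$ projects onto $V$.

When the $A_i$ are finitely generated, every step is effective. Only finitely many factors occur in the input. Smith normal form decides membership in $C$, which gives the words, and it also gives $d$, $F$ and $M$. List the short polygons, write $c$ in the given basis, and eliminate the variables $t_P$. This proves Theorem 1. ∎

## 5. Polynomial time

This section is not needed for Theorem 1. There can be exponentially many short polygons, but they are the paths in a small network.

*Proof of Theorem 2.* Fix an identification $\bigoplus_iA_i/C=\mathbb Z^d\times F$, and let $L$ be the total word length of the input. Cyclic reduction in $\bar G$ finds the colours and values of the letters in polynomial time. We have $n\le4L$. Each value $h(x)$ is a sum of the images of at most $L$ generators or their inverses, so we may take $M=O(L)$. Since $d$ and $F$ are fixed, $R$ is bounded by a polynomial in $L$.

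Form a directed network with a source, a sink, and nodes $(x,y,\ell,u)$. Here $x$ and $y$ are letters of one colour, $1\le\ell\le R$, and $u\in\mathbb Z^d\times F$ has $\mathbb Z^d$-coordinates of absolute value at most $\ell M$. A node records the first letter, current letter, length and value of a partly read polygon. There are three kinds of edge.

- An edge goes from the source to each $(x,x,1,h(x))$. It has cost $0$ and carries no turn.
- If $\ell<R$ and $z$ has the colour of $x$, an edge goes from $(x,y,\ell,u)$ to $(x,z,\ell+1,u+h(z))$. It has cost $\frac12$ and carries the turn $(y,z)$.
- An edge goes from each $(x,y,\ell,u)$ to the sink. It carries the turn $(y,x)$, and has cost $-\frac12$ if $u=0$ and $\frac12$ otherwise.

Paths from source to sink correspond to short polygons with a chosen first letter. The turns and the total cost along a path are those of its polygon. The network is acyclic, so its nonnegative source-to-sink flows are exactly the nonnegative combinations of such paths.

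By Theorem 4, $2\operatorname{scl}(c)$ is therefore the least cost of a flow satisfying (1) and (2), where $v_t(x,y)$ now means the total flow on edges carrying $(x,y)$. This is a rational linear program of polynomial size. By Khachiyan's theorem [Sch, Chapter 13], it can be solved exactly in polynomial time. ∎
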